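# Sharp Energy Bounds for Attractive Bosons in a One-Dimensional Harmonic Trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the ground-state energy of $N$ bosons with attractive contact interactions of strength $c$ in a one-dimensional trap of frequency $\omega$. The bounds involve only the one-body Gross–Pitaevskii energy $e(g)$. For every $N$ and $c$, the total energy exceeds $Ne(cN)+c^2N/24$ by an amount between $0$ and $\omega/2$, in units $\hbar=m=1$. The internal energy equals $(N-1)e(cN_{\rm eff})$ with $N\le N_{\rm eff}\le\sqrt{N(N+1)}$. Both ends of both intervals are best possible. We deduce estimates for the binding energy, the confinement energy and the radius that are uniform in the coupling, and we compare with the harmonic approximation.

## I. Introduction

Attractive bosons on a line are one of the few interacting systems whose ground state is known for every particle number [1]. In cold-atom experiments they are held in a trap, and the exact solution then survives only for two particles [2]. For larger systems one needs a tractable substitute, together with a bound on its error.

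Armstrong, Zinner, Fedorov and Jensen [3] replaced the contact force by a harmonic one fitted to the two-body solution. Their model is solvable for all $N$, but its error is not controlled. At strong attraction it gives $E_3/E_2\approx3.55$ instead of $4$, and a binding energy growing as $N^2$ instead of $N^3$.

Other approaches control one side of the energy or one regime. Product states give upper bounds, whose error diverges at strong attraction [4]. Holdaway, Weiss and Gardiner [5] computed the first-order trap correction for all $N$, and obtained a variational upper bound suited to weak traps. The Hall–Post lower bound [6,7] holds at all couplings, but overestimates strong binding by a factor tending to $3/2$ as $N$ grows. Lewin, Nam and Rougerie [8] proved convergence of the energy per particle to the mean-field value, for potentials shrinking to a delta function as $N\to\infty$ at fixed mean-field coupling. Trapped versions of McGuire's state are exact eigenstates only if a long-range force is added [9].

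Here we determine the energy of the trapped contact model to within $\pm\hbar\omega/4$, for all particle numbers and all attractive couplings. A second pair of bounds fixes the binding energy within a factor $1+1/N$, however weak the attraction. To our knowledge, no earlier estimate has an absolute error independent of both $N$ and the coupling.

Section II introduces the Hamiltonian and the one-body problem. Section III states and proves the bounds, then turns to radii and to the comparison with Ref. [3]. Section IV gives a summary and outlook.

## II. Method

We set $\hbar=m=1$ and consider $N\ge2$ bosons with

$$
H=\sum_{i=1}^N\Big(-\tfrac12\partial_i^2+\tfrac12\omega^2x_i^2\Big)-c\sum_{i<j}\delta(x_i-x_j),\qquad c>0. \tag{1}
$$

The scattering length is $a=2/c$ and the trap length is $l=\omega^{-1/2}$. The centre of mass $X$ separates and contributes $\omega/2$. We write $E_N$ for the remaining, internal, ground-state energy. Without the trap it equals [1]

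$$
M_N=-\frac{c^2N(N^2-1)}{24}. \tag{2}
$$

*Ranks.* Let $r_i=\frac12\sum_{j\ne i}\operatorname{sgn}(x_i-x_j)$. In any configuration of distinct points, the $r_i$ are a permutation of $-\frac{N-1}2,\dots,\frac{N-1}2$. Hence

$$
\sum_i r_i=0,\qquad \sum_i r_i^2=\frac{N(N^2-1)}{12},\qquad \nabla\cdot r=2\sum_{i<j}\delta(x_i-x_j).
$$

Let $\Pi$ be either the identity on $\mathbb R^N$ or the orthogonal projection $x_i\mapsto x_i-X$. Its diagonal entries are $\theta=1$ and $\theta=1-1/N$, respectively. For real normalized $\Psi$, put

$$
\mathcal E[\Psi]=M_N+\frac12\int|\Pi(\nabla+cr)\Psi|^2+\frac{\omega^2}2\int|\Pi x|^2\Psi^2. \tag{3}
$$

Expanding the square and integrating by parts shows that this is the expectation of $H$ in the first case, and of its internal part in the second. The infimum is therefore $E_N+\omega/2$ or $E_N$. In the second case $\Psi$ may depend on $X$ in any way. This factorization also underlies the correspondence with rank-based diffusions [10].

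*One-body problem.* For $g>0$ define

$$
e(g)=\min_{\int\phi^2=1}\int\Big(\tfrac12\phi'^2+\tfrac12\omega^2x^2\phi^2-\tfrac g2\phi^4\Big)dx. \tag{4}
$$

By standard compactness and rearrangement arguments there is a positive, even minimizer that decreases in $|x|$. We fix one. It is smooth, it and its derivatives have Gaussian decay, and it solves

$$
-\tfrac12\phi''+\big(\tfrac12\omega^2x^2-g\rho\big)\phi=\mu\phi,\qquad \rho=\phi^2.
$$

Write $\langle\cdot\rangle$ for averages over $\rho$, and set

$$
F(x)=\int_{-\infty}^x\rho,\quad \sigma=F-\tfrac12,\quad v=-\frac{\phi'}{\phi},\quad w=v-g\sigma,\quad R^2=\langle x^2\rangle.
$$

The functions $\sigma,v,w$ are odd, and $\sigma$ is uniformly distributed on $(-\frac12,\frac12)$. Since $\rho'=-2v\rho$, we have $\langle v\sigma\rangle=\frac12\int\rho^2$. This gives

$$
\Delta(g):=e(g)+\frac{g^2}{24}=\tfrac12\langle w^2\rangle+\tfrac12\omega^2R^2. \tag{5}
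$$

The same rewriting applies to trial densities. The free soliton $\frac g4\operatorname{sech}^2(gx/2)$ has $w=0$ and variance $\pi^2/3g^2$, so

$$
0\le\Delta(g)\le\frac{\pi^2\omega^2}{6g^2}. \tag{6}
$$

We need two properties of $w$:

$$
0<w'\le\omega,\qquad \frac{d^2}{d\sigma^2}\Big(\frac{w'}{\rho}\Big)>0. \tag{7}
$$

*First property.* The equation for $\phi$ reads $v'=v^2-\omega^2x^2+2g\rho+2\mu$. Differentiating it and using $v'=g\rho+w'$ gives

$$
w''=2vw'-2\omega^2x,\qquad\text{that is,}\qquad (\rho w')'=-2\omega^2x\rho. \tag{8}
$$

As $\rho w'$ vanishes at infinity, $\rho w'=2\omega^2\int_x^\infty y\rho\,dy>0$.

Next let $\phi_0=e^{-\omega x^2/2}$. The Wronskian $\phi\phi_0(v-\omega x)$ vanishes at $0$ and at $\infty$. Its derivative, $\phi\phi_0(2g\rho+2\mu-\omega)$, can only change sign from positive to negative on $x>0$. Thus $v\ge\omega x$ there, and

$$
\rho w'\le2\omega\int_x^\infty v\rho=\omega\rho.
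$$

It follows that $|w|\le\omega|x|$. Also $2\omega^2R^2=\langle w'\rangle\le\omega$.

*Second property.* By symmetry we may take $x\ge0$. Put $\chi=v'w'=g\rho w'+w'^2$. From (8),

$$
(\rho w'')'=2\rho(\chi-\omega^2),\qquad \chi'=-2g\omega^2x\rho+2w'w''. \tag{9}
$$

Suppose $w''<0$ on a maximal interval in $(0,\infty)$. Then $\rho w''$ vanishes at both ends, whether finite or infinite. On the interval $\chi$ decreases, so $(\rho w'')'$ can only change sign from positive to negative. This forces $\rho w''\ge0$, a contradiction. Hence $w''\ge0$.

Now (8) gives $vw'\ge\omega^2x$. Since $w''(0)=0$, the first equation in (9) gives $\chi(0)\ge\omega^2$. The second gives

$$
\chi\ge\omega^2-2g\omega^2x\sigma\ge\omega^2(1-2xv).
$$

With $d/d\sigma=\rho^{-1}d/dx$ we obtain

$$
\rho^3\frac{d^2}{d\sigma^2}\Big(\frac{w'}\rho\Big)=4\chi-2\omega^2+8vw''+8v^2w'\ge2\omega^2,
$$

which completes the proof of (7).

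*Log-concavity.* Since $v'>0$, the density $\rho$ is log-concave. We use two standard facts [11]: convolution preserves log-concavity, and a log-concave density $p$ with tail $S(x)=\int_x^\infty p$ has $p/S$ nondecreasing. The latter implies

$$
\int_x^\infty S\le\frac{S(x)^2}{p(x)}, \tag{10}
$$

which says that $S(x)^{-1}\int_x^\infty S$ is nonincreasing.

Let $Z=|x-x'|$, with $x,x'$ drawn independently from $\rho$. Its density on $[0,\infty)$ is log-concave, so its tail obeys $\int_z^\infty S\le S(z)\,\mathbb EZ$. Integrating over $z$ gives $\mathbb EZ^2\le2(\mathbb EZ)^2$. Because $\mathbb EZ^2=2R^2$ and $\mathbb EZ=4\langle x\sigma\rangle$,

$$
R^2\le16\langle x\sigma\rangle^2. \tag{11}
$$

## III. Results

**Theorem.** *For all $N\ge2$, $c>0$ and $\omega>0$,*

$$
Ne(cN)+\frac{c^2N}{24}-\frac\omega2\ \le\ E_N\ \le\ Ne(cN)+\frac{c^2N}{24}, \tag{12}
$$

$$
(N-1)\,e\big(c\sqrt{N(N+1)}\big)\ \le\ E_N\ \le\ (N-1)\,e(cN). \tag{13}
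$$

*For each fixed $N$, the difference $Ne(cN)+c^2N/24-E_N$ tends to $\omega/2$ as $c\to0$ and to $0$ as $c\to\infty$. If $N_{\rm eff}$ is defined by $E_N=(N-1)e(cN_{\rm eff})$, it tends to $N$ and to $\sqrt{N(N+1)}$ in these limits.*

The upper bound in (13) is the usual product-state estimate with the centre of mass removed. The other three inequalities are the new ones. In terms of $\Delta$, the upper bound in (12) is $M_N+N\Delta(cN)$, and the lower bound in (13) is $M_N+(N-1)\Delta(g_+)$ with $g_+=c\sqrt{N(N+1)}$.

### A. Lower bounds on the energy

We use a local-energy argument in the manner of Barta [12]. Local energies of McGuire's state multiplied by one-body factors appear in Refs. [9,10]. Our choice of factor allows the local energy to be minimized exactly, rank by rank.

Fix any $g>0$ and either choice of $\Pi$. Put $y=\Pi x/\sqrt\theta$ and $f_i=\sqrt\theta\,w(y_i)$, so that $\nabla\cdot(\Pi f)=\theta\sum_iw'(y_i)$. Expand

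$$
\tfrac12\int|\Pi(\nabla+cr)\Psi+f\Psi|^2\ge0
$$

and integrate by parts. With (3) this yields

$$
\mathcal E[\Psi]\ge M_N+\theta\int\sum_i\ell(y_i,t_i)\,\Psi^2,\qquad t_i=\frac{cr_i}{g\sqrt\theta},
$$

where

$$
\ell(y,t)=\tfrac12w'(y)-\tfrac12w(y)^2+\tfrac12\omega^2y^2-g\,t\,w(y).
$$

Equation (8) gives the key identity

$$
\partial_y\ell=g\,w'(y)\,[\sigma(y)-t].
$$

Since $w'>0$, for $|t|<\frac12$ the global minimum over $y$ lies at $\sigma(y)=t$. Call its value $U(t)$. Provided all $|t_i|<\frac12$,

$$
\inf\mathcal E\ge M_N+\theta\sum_iU(t_i). \tag{14}
$$

The sum no longer depends on the configuration.

The function $U$ is even, with $U'=-gw$ and $U''=-gw'/\rho$ at the minimizing point. So (7) gives $U''<0$ and $U''''<0$. Using $\frac12\langle w'\rangle=\langle vw\rangle$, we also find

$$
\int_{-1/2}^{1/2}U\,dt=\big\langle vw-\tfrac12w^2+\tfrac12\omega^2x^2-g\sigma w\big\rangle=\Delta(g). \tag{15}
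$$

*Lower bound in (12).* Take $\theta=1$ and $g=cN$. The $t_i=r_i/N$ are the midpoints of $N$ equal subintervals of $(-\frac12,\frac12)$. Concavity gives $\sum_iU(t_i)\ge N\Delta(cN)$, and therefore $E_N+\omega/2\ge M_N+N\Delta(cN)$.

*Lower bound in (13).* Take $\theta=1-1/N$ and $g=g_+$. Now $t_i=r_i/L$ with $L=\sqrt{N^2-1}$. These points lie in $(-\frac12,\frac12)$ and have mean square $1/12$, as does the uniform distribution. By Taylor's formula,

$$
U(t)=U(0)+\tfrac12U''(0)t^2+\tfrac16\int_0^{1/2}(|t|-\alpha)_+^3\,U''''(\alpha)\,d\alpha.
$$

As $U''''<0$, the inequality $\sum_iU(t_i)\ge N\Delta(g_+)$ will follow from

$$
\frac1N\sum_i(|t_i|-\alpha)_+^3\le\int_{-1/2}^{1/2}(|t|-\alpha)_+^3\,dt=\tfrac12\big(\tfrac12-\alpha\big)^4,\qquad 0\le\alpha\le\tfrac12. \tag{16}
$$

To prove (16), let $q=\frac{N-1}2-L\alpha$. If $q<0$, the left side vanishes. Otherwise, telescoping $4z^3=z^2(z+1)^2-(z-1)^2z^2$ gives

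$$
4\sum_i(r_i-L\alpha)_+^3=4\sum_{j=0}^{\lfloor q\rfloor}(q-j)^3\le q^2(q+1)^2.
$$

Moreover, since $N\ge L$,

$$
q(q+1)=\tfrac14L^2-NL\alpha+L^2\alpha^2\le L^2\big(\tfrac12-\alpha\big)^2.
$$

The negative ranks contribute the same amount as the positive ones. So the left side of (16) is at most $L/N$ times the right side. Equation (14) now gives $E_N\ge M_N+(N-1)\Delta(g_+)$, as required.

### B. Upper bounds on the energy

In this subsection $g=cN$, $\theta=1-1/N$, and $\Pi$ removes the centre of mass.

In the product state $\prod_i\phi(x_i)$, the internal kinetic and trap energies are $N-1$ times their one-body values. The interaction energy is $-(N-1)\frac g2\int\rho^2$. This proves the upper bound in (13).

For (12) we need a correlated state. We start from McGuire's state, give its centre of mass a particular spread, and then deform each coordinate so that the one-body density is exactly $\rho$.

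*The trial state.* Let $Y=N^{-1}\sum_iy_i$, and define the probability density

$$
P(y)\propto\exp\Big(-\frac1N\sum_{i<j}|y_i-y_j|\Big)\cosh^{-2N}(Y/2).
$$

With $\Lambda=\ln[F/(1-F)]$, take

$$
\Psi(x)^2=P\big(\Lambda(x_1),\dots,\Lambda(x_N)\big)\prod_i\Lambda'(x_i). \tag{17}
$$

This state is symmetric and normalized. Set $y_i=\Lambda(x_i)$ and

$$
h=\Lambda'-g,\qquad s_i=\frac{r_i}N,\qquad\zeta=\tfrac12\tanh(Y/2),\qquad\xi_i=s_i+\zeta-\sigma(x_i).
$$

We have $-\frac12\partial_{y_i}\ln P=s_i+\zeta$ and $-\Lambda''/2\Lambda'=v-\sigma\Lambda'$. Therefore

$$
-\frac{(\partial_i+cr_i)\Psi}{\Psi}=w(x_i)+h(x_i)\xi_i+g\zeta. \tag{18}
$$

*The function $h$.* Put $J=\rho-gF(1-F)=h\,(\frac14-\sigma^2)$. Then $J'=-2w\rho$, and an integration by parts gives

$$
\langle w\sigma\rangle=\tfrac12\big\langle h\,(\tfrac14-\sigma^2)\big\rangle. \tag{19}
$$

Let $S=1-F$ and $\bar w(x)=S(x)^{-1}\int_x^\infty w\rho$. Then $h(x)=2\bar w(x)+2\bar w(-x)$. By (7) and (10),

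$$
\bar w'=\frac{\rho}{S^2}\int_x^\infty w'S\ \in[0,\omega].
$$

Hence $|h'|\le2\omega$.

Put $\kappa=h(0)=4\langle|w|\rangle$. Both $|w|$ and $|\sigma|$ increase with $|x|$, so Chebyshev's integral inequality gives $\langle w\sigma\rangle\ge\frac14\langle|w|\rangle$. Altogether,

$$
|h-\kappa|\le2\omega|x|,\qquad0\le\kappa\le16\langle w\sigma\rangle. \tag{20}
$$

*Distribution of one particle.* Order the $y_i$. The exponential factor in $P$ makes the gaps independent and exponentially distributed, with rates $j(N-j)/N$ [13]. They are independent of $Y$. The variable $Y$ has the law of $\ln(G/G')$, where $G,G'$ are independent gamma variables of shape $N$. In terms of independent unit exponentials $\varepsilon_j$, the $i$th smallest coordinate is thus

$$
y_{(i)}=Y-\sum_{j=i}^{N-1}\frac{\varepsilon_j}j+\sum_{j=1}^{i-1}\frac{\varepsilon_j}{N-j}.
$$

Indeed, these variables have the correct gaps, and their mean is $Y$.

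The variable $e^{-\varepsilon_j/j}$ has law Beta$(j,1)$, and the two sums involve different $\varepsilon_j$. By the product rule for beta variables, $e^{y_{(i)}}=GB/(G'B')$ with independent

$$
B\sim\text{Beta}(i,N-i),\qquad B'\sim\text{Beta}(N+1-i,\,i-1).
$$

It follows that $GB$, $G'B'$, $G(1-B)$ and $G'(1-B')$ are independent gamma variables, of shapes $i$, $N+1-i$, $N-i$ and $i-1$. A variable of shape zero is understood to vanish. Two consequences follow.

First, $F(x_{(i)})=GB/(GB+G'B')$ has law Beta$(i,N+1-i)$. This is also the law of the $i$th smallest of $N$ independent uniform variables. Each labelled particle therefore has density $\rho$. Given its position, its rank $i$ satisfies $i-1\sim\text{Binomial}(N-1,F)$. For the undeformed state, this agrees with the known density profile at fixed centre of mass [4,14]. Together with (18) and (20), it also shows that $\Psi$ has finite energy.

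Second, $\zeta=G/(G+G')-\frac12$. Given the position and rank of one particle, we can write

$$
\zeta=A_0\sigma+\tfrac12A_+-\tfrac12A_-,\qquad (A_0,A_+,A_-)\sim\text{Dirichlet}(N+1,\,N-i,\,i-1).
$$

Drop the particle label, let $\mathbb E$ denote expectation in $\Psi^2$, and put $\eta=s-\theta\sigma$. The binomial law gives

$$
\mathbb E[\eta|\sigma]=0,\qquad V:=\mathbb E[\eta^2|\sigma]=\frac{N-1}{N^2}\big(\tfrac14-\sigma^2\big).
$$

The Dirichlet law gives

$$
\mathbb E[\zeta|\sigma,s]=\frac\sigma N-\frac\eta2,\qquad
(2N+1)\,\mathbb E[\zeta^2|\sigma,s]=2N\Big(\frac\sigma N-\frac\eta2\Big)^2+\frac{(N+1)\sigma^2+(N-1)/4}{2N}.
$$

Averaging over the rank, we get

$$
\mathbb E[\zeta|\sigma]=\frac\sigma N,\qquad\mathbb E[\zeta^2|\sigma]=\frac{N-1+12\sigma^2}{4N(2N+1)},\qquad\mathbb E\zeta^2=\frac1{4(2N+1)}. \tag{21}
$$

Since $\xi=\eta+\zeta-\sigma/N$, we have $\mathbb E[\xi|\sigma,s]=\eta/2$. Consequently

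$$
\mathbb E[\xi|\sigma]=0,\qquad\mathbb E[s\xi|\sigma]=\frac V2, \tag{22}
$$

$$
\mathbb E[\xi^2|\sigma]=\mathbb E[\zeta^2|\sigma]-\frac{\sigma^2}{N^2}=\frac{(N-1)(N+4\sigma^2)}{4N^2(2N+1)}\le\frac1{8N}. \tag{23}
$$

*Energy of the trial state.* The projection $\Pi$ is a contraction and annihilates vectors with equal components. Before applying it, we may therefore replace $g\zeta$ in (18) by $-\kappa\zeta$. With $\tilde w=w-\kappa\sigma$ and $\tilde h=h-\kappa$,

$$
w+h\xi-\kappa\zeta=\kappa s+\tilde w+\tilde h\xi.
$$

Equation (19) also holds for the pair $\tilde w,\tilde h$, because $\langle\sigma^2\rangle=\frac12\langle\frac14-\sigma^2\rangle$. With (22) this gives

$$
\mathbb E[s(\tilde w+\tilde h\xi)]=\Big(\theta+\frac{N-1}{N^2}\Big)\langle\tilde w\sigma\rangle=\Big(1-\frac1{N^2}\Big)\langle\tilde w\sigma\rangle.
$$

Also $\mathbb Es^2=(1-N^{-2})/12$ and $\mathbb E[\tilde w\tilde h\xi]=0$. Hence

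$$
\mathbb E(\kappa s+\tilde w+\tilde h\xi)^2=\langle w^2\rangle-\frac\kappa{N^2}\Big(2\langle w\sigma\rangle-\frac\kappa{12}\Big)+\mathbb E[\tilde h^2\xi^2].
$$

By (20) the middle term is nonpositive. By (20) and (23) the last term is at most $\omega^2R^2/2N$. Thus

$$
\tfrac12\int|\Pi(\nabla+cr)\Psi|^2\le\tfrac N2\langle w^2\rangle+\tfrac14\omega^2R^2. \tag{24}
$$

For the trap term, use $|\Pi x|^2\le\sum_i(x_i-k\zeta)^2$ and optimize the constant $k$. Equation (21) gives

$$
\mathbb E|\Pi x|^2\le NR^2-\frac{4(2N+1)}N\langle x\sigma\rangle^2\le NR^2-8\langle x\sigma\rangle^2. \tag{25}
$$

Inserting (24) and (25) in (3), we obtain

$$
E_N\le M_N+N\Delta(g)+\frac{\omega^2}4\big(R^2-16\langle x\sigma\rangle^2\big).
$$

The last term is nonpositive by (11). This proves the upper bound in (12).

### C. Limits, relative errors and radii

As $c\to0$, first-order perturbation theory gives

$$
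E_N=(N-1)\Big[\frac\omega2-\frac{cN}2\sqrt{\frac\omega{2\pi}}\Big]+o(c),\qquad e(g)=\frac\omega2-\frac g2\sqrt{\frac\omega{2\pi}}+o(g).
$$

At strong attraction, (3), (6) and (12) give

$$
0\le E_N-M_N\le N\Delta(cN)\le\frac{\pi^2\omega^2}{6Nc^2}. \tag{26}
$$

Since $e$ is continuous and strictly decreasing, these relations establish the four limits in the theorem and finish its proof.

*Relative errors.* Let $b(g)=\omega/2-e(g)$, and show the dependence on $\omega$ explicitly where needed. Rescaling $x$ gives

$$
e(\lambda g;\omega)=\lambda^2e(g;\omega/\lambda^2).
$$

As a minimum of affine functions, $e$ is concave in $\omega^2$. Almost everywhere, $\partial_\omega e=\omega R^2\le\frac12$. So $b$ is nondecreasing in $\omega$, while $\Delta$ is concave in $\omega^2$ and vanishes at $\omega=0$. For $\lambda\ge1$ it follows that

$$
b(\lambda g)\le\lambda^2b(g),\qquad\Delta(\lambda g)\ge\lambda^{-2}\Delta(g).
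$$

Taking $\lambda^2=1+1/N$ in the theorem yields

$$
1\le\frac{(N-1)\omega/2-E_N}{(N-1)\,b(cN)}\le1+\frac1N,\qquad
\frac{N-1}{N+1}\le\frac{E_N-M_N}{N\Delta(cN)}\le1. \tag{27}
$$

The first ratio measures the energy gained from the attraction, and the second the energy cost of the trap. Each is controlled even when it concerns a small part of the total energy.

*Radii.* Let $R_N^2$ be the ground-state expectation of $(x_1-X)^2$, the radius studied in Ref. [3], and let $g=cN$. We show that for $N\ge6$ and every coupling,

$$
\Big|\frac{R_N^2}{R^2}-\frac{N-1}{N+1}\Big|\le\frac{4\sqrt{N-1}}{N+1}. \tag{28}
$$

Describe an even density by its value $n(u)$ at the point where $F=u$. Then $dx=du/n$ and

$$
w=-\tfrac12n'(u)-g\big(u-\tfrac12\big),\qquad R^2=\int_0^1\!\!\int_0^1\frac{\min(u,u')-uu'}{n(u)\,n(u')}\,du\,du'.
$$

So $w$ is affine in $n$, and $R^2$ is convex in $n$.

Let a star mark the minimizer at squared frequency $\lambda\omega^2$, with $\lambda>0$. Minimality of (5) along the segment from $n$ to $n_*$ implies

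$$
\int w(w_*-w)\,du+\tfrac12\omega^2(R_*^2-R^2)\ge0.
$$

Put $K=\frac12\langle w^2\rangle$, $Q=\frac12\omega^2R^2$ and $\tau=\lambda-1$. Then $\Delta=K+Q$, and $K\le Q$ by (7). Multiplying the last inequality by $\lambda$ and completing the square in $w_*$ gives

$$
\Delta_*\ge(2\lambda-\lambda^2)K+\lambda Q\ge\Delta+\tau Q-\tau^2Q.
$$

Now use the $N$-body ground state at frequency $\omega$ as a trial state at the starred frequency. With $\nu=(N-1)/(N+1)$ and (27),

$$
\tfrac12\tau\omega^2R_N^2\ge\frac{E_{N*}-E_N}N\ge\nu\Delta_*-\Delta\ge\Big(\nu\tau-\nu\tau^2-\frac4{N+1}\Big)Q.
$$

The choices $\tau=\pm2/\sqrt{N-1}$ give (28).

### D. Three bosons and the sign of the energy

The expression $(N-1)e(g_+)$ in (13) is a natural replacement for the harmonic formula of Ref. [3]. It needs one ordinary differential equation and no fitted parameter. It is exact for every $N$ at $c=0$ and at $\omega=0$, so it reproduces both the $N^3$ scaling and the limit $E_3/E_2=4$.

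For example, take $a/l=1/4$, about the smallest value reached in Ref. [3]. Equation (26) gives $3.999<E_3/E_2<4.004$, whereas the harmonic model gives about $3.55$. This is consistent with the perturbative result of Ref. [5].

Reference [3] also estimates the particle number at which $E_N$ becomes negative. Let $g_0$ be the zero of $e$. By (13),

$$
E_N>0\ \text{ if }\ \sqrt{N(N+1)}<g_0/c,\qquad E_N<0\ \text{ if }\ N>g_0/c.
$$

At any scattering length, this leaves the sign undecided for at most one value of $N$.

The constant $g_0$ can be bracketed by hand. Gaussian trial functions give

$$
e(g)\le e_G(g):=\min_{d>0}\Big[\frac1{8d^2}+\frac{\omega^2d^2}2-\frac g{4\sqrt\pi\,d}\Big].
$$

Conversely, define $d$ by $\int\phi'^2=1/4d^2$. The uncertainty principle gives $R\ge d$, and the Cauchy–Schwarz inequality gives $\int\rho^2=2\langle v\sigma\rangle\le1/(\sqrt{12}\,d)$. So $e(g)\ge e_G(g\sqrt{\pi/3})$. The zero of $e_G$ is $\frac23\sqrt\pi\,12^{1/4}\sqrt\omega$, and hence

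$$
2.149<g_0/\sqrt\omega<2.2.
$$

At $a/l=100$, the first negative energy therefore occurs between $N=107$ and $N=110$. The harmonic model places it at $N=116$.

The cruder bounds that result from replacing $e$ by $e_G$ in this way also follow directly from McGuire's energy and the uncertainty principle. At fixed $cN$ they leave a gap proportional to $N$. The gap in (12) is $\omega/2$.

## IV. Summary and outlook

The ground-state energy of attractive bosons in a one-dimensional harmonic trap is determined by a one-body problem to within $\pm\hbar\omega/4$, at every particle number and coupling. Equivalently good control holds in relative terms: the binding and confinement energies are known to order $1/N$, and the squared radius to order $N^{-1/2}$, uniformly in the coupling. The lower bounds come from minimizing a local energy rank by rank. The new upper bound comes from deforming McGuire's state so that it has exactly the mean-field density.

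For a few particles, direct diagonalization can give more digits than these bounds, and we do not claim that the rate in (28) is optimal. We have not treated the condensate fraction or the thermodynamics considered in Ref. [3]. Two natural next questions are whether $N_{\rm eff}$ increases monotonically with $c$, and whether (12) extends to general convex traps, where the centre of mass no longer separates.
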